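\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{remark}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}

\begin{document}
\title{On the Franc--Gannon--Mason criterion for unbounded denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criterion of Franc, Gannon and Mason for a
series ${}_2F_1$ with rational parameters to have $p$-adically unbounded
coefficients. The proof applies to every prime not dividing the denominators
of the parameters, and it involves no analysis of digits or carries. The
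criterion says that a certain interval of integers is nonempty, and any
element of that interval with maximal $p$-adic valuation indexes a
nonintegral coefficient. We then recover the description of the set of
unbounded primes. Finally, we use the same idea to find the exact rate at
which the denominators grow.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}

A power series with rational coefficients is \emph{$p$-adically unbounded} if
the $p$-adic valuations of its coefficients have no lower bound. By a theorem
of Eisenstein, an algebraic series has this property for only finitely many
primes. For hypergeometric series, conditions for boundedness at a given
prime go back to Dwork \cite{Dwork} and Christol \cite{Christol}. Motivated by
questions about modular forms, Franc, Gannon and Mason
\cite[Theorem~4.2]{FGM} gave a very explicit condition for
${}_2F_1(a,b;c;z)$. Under mild hypotheses, this series is $p$-adically
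unbounded exactly when, modulo some power of $p$, the least nonnegative
residue of $c-1$ exceeds those of $a-1$ and $b-1$. Otherwise its coefficients
are $p$-adic integers.

The proof in \cite{FGM} first extends Kummer's theorem on carries to $\Zp$ by
continuity. In one direction it then builds indices digit by digit, with two
constructions according to whether certain digits of the parameters coincide.
In the other direction it follows chains of carries through several cases.
Coincidences of digits occur only at small primes, and they are the delicate
point. The criteria for generalized series due to Franc--Heisz--Nardone
\cite[Section~3]{FHN} and Caruso--F\"urnsinn--Vargas-Montoya
\cite[Section~3.1]{CFV} assume that $p$ is large. Small primes are allowed by
Adolphson--Sperber \cite[Theorem~1.5]{AS}, whose criterion asks for the
minimum of a weight function on an infinite set, and by Caruso--F\"urnsinn
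\cite{CF}, who compute the least valuation of a coefficient by an algorithm
over the tropical semiring.

The purpose of this note is to prove the criterion from scratch, small primes
included, in about a page. In Section~\ref{s:basic} we count multiples of $p^j$
in a rising factorial. In Section~\ref{s:hypergeometric} we deduce that the
valuations of the coefficients are closed under addition, so that one
nonintegral coefficient forces unboundedness. In Theorem~\ref{t:main} we show
that such a coefficient exists exactly when the criterion holds. One
direction can be read off from the count. For the other, the criterion
supplies a nonempty interval, and we take an integer in it that is divisible
by the highest possible power of $p$. This choice works whether or not any
digits coincide.

The two preparatory steps rest on known ideas. The count is Legendre's, and it
was applied to rising factorials by Christol \cite{Christol} (see also
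\cite[Section~2.1]{CF}). It is equivalent to Kummer's theorem, but each carry
is replaced by a single inequality that can be tested on its own. Repeating a
block of digits to enlarge a denominator is a device used in both \cite{FGM}
and \cite{AS}, and the latter paper proves the dichotomy between integrality
and unboundedness in much greater generality. Our contribution is the extremal
choice of index, which takes the place of the constructions in \cite{FGM}. A
choice of the same kind is familiar from K\"ursch\'ak's proof \cite{Kurschak}
that a sum of two or more consecutive unit fractions is never an integer.

The proof is complete at the end of Theorem~\ref{t:main}, and what follows it
consists of applications. The rest of Section~\ref{s:2F1} recovers the results
of \cite{FGM} on the set of unbounded primes, and Section~\ref{s:size}
determines the size of the denominators.

\section{Notation and basic lemmas}
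\label{s:basic}

Fix a prime $p$, and let $v_p$ be the $p$-adic valuation with $v_p(p)=1$. For
$x\in\Zp$ and $j\geq 0$, the \emph{truncation} $\tau_j(x)$ is the least
nonnegative residue of $x$ modulo $p^j$. For $i\leq j$ we have
\begin{equation}
\label{eq:trunc}
  \tau_i(\tau_j(x))=\tau_i(x)\leq\tau_j(x).
\end{equation}
We write $(x)_m=x(x+1)\cdots(x+m-1)$, with $(x)_0=1$. The symbol $[P]$ is $1$
if the statement $P$ is true, and $0$ if it is false. For an integer $m\geq0$,
put
\[
  w(x,m)=\sum_{j\geq1}\,[\tau_j(m)>\tau_j(-x)].
\]

\begin{lem}
\label{l:count}
If $x\in\Zp\setminus\bbZ_{\leq0}$ and $m\geq 0$, then
$v_p\bigl((x)_m/m!\bigr)=w(x,m)$.
\end{lem}
\begin{proof}
The factor $x+k$ is divisible by $p^j$ exactly when
$k\equiv\tau_j(-x)\pmod{p^j}$. The number of such $k$ with $0\leq k<m$ is
$\floor{m/p^j}+[\tau_j(m)>\tau_j(-x)]$. The number of multiples of $p^j$ among
$1,\ldots,m$ is $\floor{m/p^j}$. Summed over $j\geq1$, these counts give the
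finite numbers $v_p((x)_m)$ and $v_p(m!)$. Now subtract.
\end{proof}

\begin{lem}
\label{l:add}
Let $x\in(0,1]$ be rational, and suppose that $t=(p^L-1)x$ is an integer for
some $L\geq1$. Then for all integers $0\leq m\leq t$ and $n\geq0$,
\[
  w(x,m+p^Ln)=w(x,m)+w(x,n).
\]
\end{lem}
\begin{proof}
We have $0\leq m\leq t<p^L$ and $-x=t+p^L(-x)$. Hence for $i\geq1$,
\[
  \tau_{L+i}(m+p^Ln)=m+p^L\tau_i(n),\qquad
  \tau_{L+i}(-x)=t+p^L\tau_i(-x),
\]
and the first number exceeds the second exactly when $\tau_i(n)>\tau_i(-x)$.
So the terms of $w(x,m+p^Ln)$ with $j>L$ add up to $w(x,n)$. The terms with
$j\leq L$ do not depend on $n$, and setting $n=0$ shows that they add up to
$w(x,m)$.
\end{proof}

\section{Hypergeometric series}
\label{s:hypergeometric}

The next step costs no more for a generalized hypergeometric series
\[
  {}_rF_{r-1}(\alpha_1,\ldots,\alpha_r;\beta_1,\ldots,\beta_{r-1};z)
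  =\sum_{m\geq0}A_mz^m,\qquad
  A_m=\frac{(\alpha_1)_m\cdots(\alpha_r)_m}
           {(\beta_1)_m\cdots(\beta_{r-1})_m\,m!}.
\]
If the parameters lie in $\Zp\setminus\bbZ_{\leq0}$, then Lemma~\ref{l:count}
gives
\begin{equation}
\label{eq:val}
  v_p(A_m)=\sum_{i=1}^r w(\alpha_i,m)-\sum_{k=1}^{r-1}w(\beta_k,m).
\end{equation}

\begin{prop}
\label{p:add}
Suppose that the parameters are rational numbers in $(0,1]$ whose least common
denominator $D$ is prime to $p$. Then the set $\{v_p(A_m):m\geq0\}$ is closed
under addition. In particular, if it contains a negative number, then it has
no lower bound.
\end{prop}
\begin{proof}
Given $m$ and $n$, choose $L\geq1$ with $p^L\equiv1\pmod D$, so large that
$(p^L-1)x\geq m$ for every parameter $x$. By Lemma~\ref{l:add} and
\eqref{eq:val}, we have $v_p(A_{m+p^Ln})=v_p(A_m)+v_p(A_n)$.
\end{proof}

\section{The case of \texorpdfstring{${}_2F_1$}{2F1}}
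\label{s:2F1}

From now on $A_m$ is the $m$th coefficient of ${}_2F_1(a,b;c;z)$. When the
parameters are rational, $D$ is their least common denominator. Abbreviate
\[
  a_j=\tau_j(-a),\qquad b_j=\tau_j(-b),\qquad c_j=\tau_j(-c).
\]
Then \eqref{eq:val} reads
\begin{equation}
\label{eq:e}
\begin{gathered}
  v_p(A_m)=\sum_{j\geq1}e_j(m),\\
  e_j(m)=[\tau_j(m)>a_j]+[\tau_j(m)>b_j]-[\tau_j(m)>c_j].
\end{gathered}
\end{equation}

\begin{thm}
\label{t:main}
Let $a,b,c$ be rational numbers in $(0,1]$, and let $p$ be a prime not
dividing $D$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is an index $j$ with
  $\tau_j(c-1)>\max(\tau_j(a-1),\tau_j(b-1))$;
\item[(ii)] the series ${}_2F_1(a,b;c;z)$ is $p$-adically unbounded;
\item[(iii)] some coefficient $A_m$ is not a $p$-adic integer.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (ii) and (iii) are equivalent by Proposition~\ref{p:add}. Since
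$\tau_j(x-1)=p^j-1-\tau_j(-x)$, condition (i) says that for some $j\geq1$ the
interval
\[
  I_j=\{m\in\bbZ: c_j<m\leq\min(a_j,b_j)\}
\]
is nonempty. By \eqref{eq:e}, a term $e_j(m)$ is negative exactly when
$\tau_j(m)\in I_j$. Thus (iii) implies (i).

Conversely, suppose that $I_j$ is nonempty. By symmetry we may assume that
$a_j\leq b_j$, so that $I_j=\{c_j+1,\ldots,a_j\}$. \emph{Choose $m\in I_j$ with
$v_p(m)$ maximal.} Then $e_j(m)=-1$, so (iii) will follow once we know that
$e_i(m)\leq0$ for all $i\neq j$.

If $i>j$, then $\tau_i(m)=m\leq\min(a_i,b_i)$ by \eqref{eq:trunc}, and so
$e_i(m)\leq0$. Now let $i<j$. If $p^i$ divides $m$, then $\tau_i(m)=0$ and
$e_i(m)=0$. If it does not, then by the choice of $m$ there is no multiple of
$p^i$ in $I_j$. Therefore $\tau_i$ is strictly increasing along
$c_j,c_j+1,\ldots,a_j$. Applying it to $c_j<m\leq a_j$ gives
\[
  c_i<\tau_i(m)\leq a_i,
\]
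and hence $e_i(m)\leq 0+1-1=0$.
\end{proof}

\begin{rmk}
In \cite{FGM}, rational parameters are called \emph{admissible} if
$0<a,b,c<1$ and $c\neq a,b$, and a prime is called \emph{good} if $a-1$, $b-1$
and $c-1$ are $p$-adic units. A good prime does not divide $D$. So
Theorem~\ref{t:main} contains all of \cite[Theorem~4.2]{FGM}, including the
assertion that bounded coefficients are $p$-adic integers.
\end{rmk}

\begin{ex}
The choice of $m$ within $I_j$ matters. Take
$(a,b;c)=(\frac2{13},\frac9{26};\frac1{26})$ and the good prime $p=3$. For
$j=1,2,3$ the triples $(a_j,b_j,c_j)$ are $(1,0,1)$, $(4,0,1)$ and $(4,9,1)$.
The first nonempty interval is $I_3=\{2,3,4\}$, and
\[
  v_3(A_2)=0,\qquad v_3(A_3)=-1,\qquad v_3(A_4)=0.
\]
Both endpoints fail, and only the multiple of $3$ produces a denominator.
\end{ex}

We turn to the consequences that were drawn from the criterion in \cite{FGM}.
Write $\{x\}=x-\floor{x}$ for the fractional part of a real number $x$.

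\begin{dfn}
Following \cite{FGM}, we write $S(a,b;c)$ for the set of primes at which
${}_2F_1(a,b;c;z)$ is unbounded. We also set
\[
  U=\bigl\{u\in(\bbZ/D\bbZ)^\times:\{uc\}<\min(\{ua\},\{ub\})\bigr\}.
\]
\end{dfn}

The next result sharpens \cite[Proposition~4.9]{FGM}. For $p>D$ it is due to
Franc, Gill, Goertzen, Pas and Tu \cite[Theorem~4]{FGGPT}. The ``only if''
part for all $p\nmid D$ also follows from \cite[Theorem~5.6]{AS}.

\begin{prop}
\label{p:classes}
Let $(a,b;c)$ be admissible and let $p\nmid D$. Then $p\in S(a,b;c)$ if and
only if some power of $p$ lies in $U$. Thus, apart from divisors of $D$, the
set $S(a,b;c)$ consists of all the primes in certain classes modulo $D$.
\end{prop}
\begin{proof}
Let $j\geq1$, let $u$ be an inverse of $p^j$ modulo $D$, and let $x$ be one of
the parameters. The number $y=(x+\tau_j(-x))/p^j$ lies in
$(0,1)\cap\frac1D\bbZ$, and $y\equiv up^jy\equiv ux\pmod\bbZ$. Hence
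$y=\{ux\}$, and we obtain the standard formula
\begin{equation}
\label{eq:floor}
  \tau_j(-x)=\floor{p^j\{ux\}}.
\end{equation}
It shows that $u\in U$ whenever $I_j$ is nonempty. The converse holds when
$p^j\geq D$, because distinct values of $\{ux\}$ differ by at least $1/D$.
Every power of $p$ modulo $D$ occurs as $u$ for arbitrarily large $j$, so the
result follows from Theorem~\ref{t:main}.
\end{proof}

\begin{thm}[{\cite[Theorems 4.11 and 4.12]{FGM}}]
\label{t:density}
Let $(a,b;c)$ be admissible.
\begin{enumerate}
\item[(a)] The set $S(a,b;c)$ is finite if and only if $\{uc\}$ lies strictly
between $\{ua\}$ and $\{ub\}$ for every $u$ prime to $D$.
\item[(b)] If $c<\min(a,b)$, then $S(a,b;c)$ contains every prime not dividing
$D$. Otherwise it contains no prime $p\equiv1\pmod D$.
\end{enumerate}
\end{thm}
\begin{proof}
By Proposition~\ref{p:classes} and Dirichlet's theorem, $S(a,b;c)$ is finite
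exactly when $U$ is empty, that is, when $\{uc\}$ is never the smallest of the
three fractional parts. Replacing $u$ by $-u$ reverses their order, so in that
case $\{uc\}$ is never the largest either. By admissibility it never equals
$\{ua\}$ or $\{ub\}$. This proves (a). Part (b) follows from
Proposition~\ref{p:classes}, since $c<\min(a,b)$ means that $1\in U$.
\end{proof}

\begin{rmk}
For admissible parameters, the interlacing condition in (a) holds if and only
if the hypergeometric equation has finite monodromy
\cite[Theorem~4.8]{BH}. As in \cite{FGM}, one concludes that $S(a,b;c)$ is
finite precisely when the monodromy is finite.
\end{rmk}

\section{The size of the denominators}
\label{s:size}

In the proof of Theorem~\ref{t:main} we chose a point of $I_j$ that is
$p$-adically nearest to $0$. If instead we run through the nonempty intervals
in order, each time choosing a point nearest to the previous one, we obtain an
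exact formula. The parameters need not be rational.

\begin{thm}
\label{t:exact}
Let $a,b,c\in\Zp\setminus\bbZ_{\leq0}$, and let $J$ be the set of $j\geq1$ for
which $I_j$ is nonempty. Then $\inf_m v_p(A_m)=-\#J$, whether or not $J$ is
finite.
\end{thm}
\begin{proof}
We always have $e_i(m)\geq-[i\in J]$. It therefore suffices to find, for each
$j\in J$, an integer $m\in I_j$ such that
\begin{equation}
\label{eq:claim}
  e_i(m)\leq0\ \text{ for all } i,\qquad
  e_i(m)=-1\ \text{ for all } i\in J \text{ with } i\leq j.
\end{equation}
We use induction. Let $k$ be the element of $J$ preceding $j$, and let
$n\in I_k$ be the integer found for it. If $j$ is the least element of $J$,
put $k=n=0$. Choose $m\in I_j$ with $v_p(m-n)$ maximal, where $v_p(0)=\infty$.

For $i\leq j$, the difference $a_j-a_i$ is the largest multiple of $p^i$ not
exceeding $a_j$, and likewise for $b$ and $c$. Since $n\leq\min(a_k,b_k)$, it
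follows that for $k\leq i\leq j$ and any multiple $t$ of $p^i$,
\begin{equation}
\label{eq:shift}
  t\leq\min(a_j,b_j)\quad\Longrightarrow\quad t+n\leq\min(a_j,b_j).
\end{equation}
If $k>0$, then $n>c_k$, and \eqref{eq:shift} shows that $(c_j-c_k)+n\in I_j$.
Hence $m\equiv n\pmod{p^k}$, which is trivially true for $k=0$ as well.

Whenever $p^i$ divides $m-n$ we have $e_i(m)=e_i(n)\leq0$, and in particular
\eqref{eq:claim} holds for $i\leq k$. It holds for $i\geq j$ because
$m\in I_j$. There remain the indices $k<i<j$ with $p^i\nmid m-n$, none of which
lies in $J$. For these, $I_j$ contains no multiple $t$ of $p^i$: otherwise
$t+n$ would lie in $I_j$ by \eqref{eq:shift}, and it would be nearer to $n$
than $m$ is. As in the proof of Theorem~\ref{t:main}, this gives
$e_i(m)\leq0$.
\end{proof}

\begin{rmk}
Let $(a,b;c)$ be admissible and let $p\nmid D$. Let $H$ be the subgroup of
$(\bbZ/D\bbZ)^\times$ generated by $p$, and put $\delta=\#(H\cap U)/\#H$. Then
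\[
  \min_{0\leq m<p^N}v_p(A_m)=-\delta N+O(1)\qquad(N\to\infty).
\]
Indeed, the proof of Proposition~\ref{p:classes} shows that $J$ has
$\delta N+O(1)$ elements up to $N$. Applying \eqref{eq:claim} to the largest of
them gives the upper bound (take $m=0$ if there are none). For the lower
bound, if $m<p^N$ and $e_i(m)<0$, then $i\in J$ and $c_i<p^N$. Since
$c_i\geq\floor{p^i/D}$ by \eqref{eq:floor}, this forces $i\leq N+O(1)$. Thus
$\delta$ is the exact rate of growth. For good unbounded primes, the lower
bound $1/\#H$ for this rate was noted in \cite[Remark~4.3]{FGM}.
\end{rmk}

\begin{thebibliography}{10}

\bibitem{AS}
A.~Adolphson and S.~Sperber,
\emph{On integrality properties of hypergeometric series},
arXiv:1905.03235.

\bibitem{BH}
F.~Beukers and G.~Heckman,
\emph{Monodromy for the hypergeometric function ${}_nF_{n-1}$},
Invent. Math. \textbf{95} (1989), 325--354.

\bibitem{CF}
X.~Caruso and F.~F\"urnsinn,
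\emph{Algorithms for algebraic and arithmetic attributes of hypergeometric
functions}, arXiv:2601.16105.

\bibitem{CFV}
X.~Caruso, F.~F\"urnsinn and D.~Vargas-Montoya,
\emph{Galois groups of reductions modulo $p$ of D-finite series},
arXiv:2504.09429.

\bibitem{Christol}
G.~Christol,
\emph{Fonctions hyperg\'eom\'etriques born\'ees},
Groupe d'\'etude d'analyse ultram\'etrique \textbf{14} (1986--87),
expos\'e 8, 1--16.

\bibitem{Dwork}
B.~Dwork,
\emph{On $p$-adic differential equations IV: generalized hypergeometric
functions as $p$-adic analytic functions in one variable},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 295--316.

\bibitem{FGM}
C.~Franc, T.~Gannon and G.~Mason,
\emph{On unbounded denominators and hypergeometric series},
arXiv:1708.04213. Results are numbered as in the version of August 2017.

\bibitem{FGGPT}
C.~Franc, B.~Gill, J.~Goertzen, J.~Pas and F.~Tu,
\emph{Densities of bounded primes for hypergeometric series with rational
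parameters}, arXiv:1803.10607.

\bibitem{FHN}
C.~Franc, N.~Heisz and H.~Nardone,
\emph{Density formulas for $p$-adically bounded primes for hypergeometric
series with rational and quadratic irrational parameters},
arXiv:2412.02523.

\bibitem{Kurschak}
J.~K\"ursch\'ak,
\emph{On the harmonic series} (in Hungarian),
Mat. Fiz. Lapok \textbf{27} (1918), 299--300.

\end{thebibliography}

\end{document}
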